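\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Construction of the dynamic Bessel bridge of dimension $3$\\ by resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a Brownian motion started at $1$ and run with a deterministic clock $V(t)>t$, and let $\tau$ be its first zero. Campi, \c Cetin and Danilova proved that an explicit SDE, driven by $Z$ and an independent noise, has a unique strong solution, and that this solution is a Brownian motion whose first zero is $V(\tau)$. We give a short proof of their theorem which uses no filtering theory, martingale problems or enlargement of filtrations. When $Z$ is read at discrete times, solving the SDE amounts to resampling pieces of a Bessel bridge, which preserves its law. The drift is monotone, so these solutions converge as the mesh tends to zero. The argument also allows a weaker assumption on $V$, which admits the linear clocks $V(t)=ct$, $c>1$.
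\end{abstract}

\section{Introduction}

Let $B$ and $W$ be independent Brownian motions. Consider the signal $Z_t=1+\int_0^t\sigma(s)\,dW_s$, its clock $V(t)=\int_0^t\sigma^2(s)\,ds$, and its first zero $\tau$. This paper concerns the problem of adding to $1+B$ a drift, adapted to the filtration of $(B,Z)$, so that the resulting process $X$ meets two requirements:
\begin{enumerate}
\item the first zero of $X$ is $V(\tau)$;
\item the law of $X$ is that of a Brownian motion started at $1$.
\end{enumerate}
Campi, \c Cetin and Danilova \cite{ccd} solved this problem with an explicit drift and named the solution the \emph{dynamic Bessel bridge of dimension $3$}. Their motivation was a model of insider trading in a defaultable bond \cite{ccdfs}, in which the insider follows the value of the firm instead of knowing the default time in advance as in \cite{cc}. Dynamic bridges with a fixed horizon had been studied in \cite{bp,fwy,ccdspa}. The monograph \cite{cd} gives an account of the subject, and \cite{ac} relates the bridges that arise in such models to Schr\"odinger's problem.

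The proof in \cite{ccd} has two parts. The first builds a positive solution by means of a weak existence theorem, comparisons with squared Bessel processes and a change of measure. The second identifies its law. It finds the conditional density of $Z$ from the Kushner--Stratonovich equation, where uniqueness requires well-posedness of two singular martingale problems and several $L^2$ estimates, and then enlarges the filtration with $\tau$.

Our aim is to prove the same theorem with none of these steps. We start from the Brownian motion $\beta=Z\circ V^{-1}$. It meets both requirements, but it is not driven by $B$. We therefore sweep along its path from left to right, erasing one piece after another and redrawing it as a Bessel bridge driven by $B$. No step changes the law or the first zero, and the final path solves the SDE of \cite{ccd} with the signal read at discrete times. These paths converge as the mesh tends to zero. The limit inherits their law, so it stays positive before $V(\tau)$, and the singularity of the drift at $0$ needs no separate study.

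The ingredients have precedents. The monotonicity of the drift, its use for uniqueness, and its limit as the signal tends to $0$ all appear in \cite{ccd}. Redrawing a piece of a path given the rest is a step of a Gibbs sampler, a device familiar from the study of Brownian line ensembles \cite{ch}. At the grid times our scheme is a coupling of the type introduced by Diaconis and Fill \cite{df}. Miclo \cite{mi} couples intertwined diffusions by taking weak limits of such discrete couplings. Budway, Pal and Shkolnikov \cite{bps} treat the continuous-time version, whose drift is the logarithmic gradient of a kernel, for time-homogeneous diffusions under Feller and core hypotheses. We use no result from these works. Besides standard facts on Brownian motion, we need only three classical properties of Bessel bridges.

Section \ref{s:statement} states the theorem and Section \ref{s:proof} proves it. Section \ref{s:density}, on which the proof does not depend, reads off the conditional law of $Z$ and weakens the assumption on $V$. The Appendix recalls why the three properties of Bessel bridges hold.

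\section{Statement of the main result}\label{s:statement}

We work on a complete probability space carrying two independent standard Brownian motions $B$ and $W$, and set
\[
Z_t:=1+\int_0^t\sigma(s)\,dW_s,\qquad \tau:=\inf\{t>0:Z_t=0\}.
\]
The hypotheses on $\sigma$ are those of \cite{ccd}.

\begin{assumption}\label{a:sigma}
The function $\sigma:\bbR_+\to(0,\infty)$ is measurable, and $V(t):=\int_0^t\sigma^2(s)\,ds$ satisfies
\begin{enumerate}
\item $t<V(t)<\infty$ for all $t>0$;
\item $\int_0^\eps (V(t)-t)^{-2}\,dt<\infty$ for some $\eps>0$.
\end{enumerate}
\end{assumption}

For $h,x,z>0$ let
\[
q(h,x,z):=\frac{e^{-(x-z)^2/2h}-e^{-(x+z)^2/2h}}{\sqrt{2\pi h}},
\qquad
\ell(h,x):=\frac{x\,e^{-x^2/2h}}{\sqrt{2\pi h^3}}.
\]
Thus $q$ is the transition density of Brownian motion killed at $0$, and $\ell(\cdot,x)$ is the density of the first zero of Brownian motion started at $x$. A subscript $x$ denotes a partial derivative. By a strong solution we mean a continuous solution, with absolutely convergent drift integrals, which is adapted to the usual augmentation $(\cF^{B,Z}_t)$ of the filtration of $(B,Z)$.

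\begin{theorem}[Campi, \c Cetin and Danilova \cite{ccd}]\label{th:main}
Under Assumption \ref{a:sigma}, the equation
\begin{equation}\label{e:sde}
X_t=1+B_t+\int_0^{\tau\wedge t}\frac{q_x}{q}(V(s)-s,X_s,Z_s)\,ds
+\int_{\tau\wedge t}^{V(\tau)\wedge t}\frac{\ell_x}{\ell}(V(\tau)-s,X_s)\,ds
\end{equation}
has exactly one strong solution. This solution has the following properties:
\begin{itemize}
\item[i)] it is a Brownian motion started at $1$ in its own completed filtration $(\cF^X_t)$;
\item[ii)] $\inf\{t>0:X_t=0\}=V(\tau)$.
\end{itemize}
\end{theorem}

The second part of Assumption \ref{a:sigma} is restrictive, since it fails whenever $\sigma$ is bounded near $0$. We use it only once, to check that the drift is absolutely integrable at time $0$. Corollary \ref{c:weak} shows that much less is enough.

\section{Proof of the main result}\label{s:proof}

Put
\[
\beta_t:=Z_{V^{-1}(t)},\qquad T:=V(\tau).
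\]
Then $\beta$ is a Brownian motion started at $1$ and independent of $B$, its first zero is $T$, and $0<\tau<T<\infty$ a.s.

We first merge the two drifts in \eqref{e:sde}. For $h,x>0$ define
\[
b(h,x,z):=\frac{q_x}{q}(h,x,z)=\frac zh\coth\frac{xz}{h}-\frac xh\quad(z>0),
\qquad
b(h,x,0):=\frac{\ell_x}{\ell}(h,x)=\frac1x-\frac xh .
\]
Clearly $b$ is decreasing in $x$ and $b\ge -x/h$. Moreover, for all $z\geq0$,
\begin{equation}\label{e:reg}
b(h,x,z)-\frac1x=\frac zh\,L\Big(\frac{xz}{h}\Big)-\frac xh ,
\end{equation}
where $L(u):=\coth u-1/u$ and $L(0):=0$. The right side of \eqref{e:reg} is continuous on $\{h>0,\ x\ge0,\ z\ge0\}$. Equation \eqref{e:sde} now reads
\begin{equation}\label{e:sde2}
X_t=1+B_t+\int_0^{t\wedge T}\alpha(s,X_s)\,ds,
\qquad
\alpha(s,x):=b\big(V(s\wedge\tau)-s,\,x,\,Z_{s\wedge\tau}\big).
\end{equation}

The following deterministic estimate will give both uniqueness and the convergence of our approximations.

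\begin{lemma}\label{l:mono}
Let $y$ and $\tilde y$ be positive continuous functions on $[u,v]$ such that $y-\tilde y$ is absolutely continuous, with derivative $\gamma(s,y_s)-\tilde\gamma(s,\tilde y_s)$. If $\gamma(s,x)$ is decreasing in $x>0$, then
\[
\max_{[u,v]}|y-\tilde y|\le|y_u-\tilde y_u|+\int_u^v|\gamma-\tilde\gamma|(s,\tilde y_s)\,ds .
\]
\end{lemma}

\begin{proof}
The derivative of $|y-\tilde y|$ is a.e.\ equal to $\sgn(y_s-\tilde y_s)\{\gamma(s,y_s)-\tilde\gamma(s,\tilde y_s)\}$. By monotonicity, this can only increase when $\gamma(s,y_s)$ is replaced by $\gamma(s,\tilde y_s)$.
\end{proof}

\begin{corollary}\label{c:unique}
If \eqref{e:sde2} has a solution $X$ which is positive on $[0,T)$, then it has no other solution.
\end{corollary}

\begin{proof}
Let $\tilde X$ be a solution, under any convention for the drift at $x\le0$, and let $S$ be its first zero. Lemma \ref{l:mono} with $\gamma=\tilde\gamma=\alpha$ gives $\tilde X=X$ on $[0,S\wedge T)$. By continuity, $S\ge T$ and $\tilde X_T=X_T$. After $T$ both processes have the increments of $B$.
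\end{proof}

We turn to existence. For $h,x>0$ and $z\ge0$, let $P^h_{x,z}$ be the law of the $3$-dimensional Bessel bridge of length $h$ from $x$ to $z$. We use the following classical facts; see the Appendix.

\begin{itemize}
\item[(B1)] Given $T$, the path $(\beta_t)_{t\le T}$ has law $P^T_{1,0}$.
\item[(B2)] Let $Y$ have law $P^h_{x,z}$ and let $0\le u<v\le h$. Given the values of $Y$ outside $(u,v)$, the path $(Y_{u+t})_{t\le v-u}$ has law $P^{v-u}_{Y_u,Y_v}$.
\item[(B3)] For any standard Brownian motion $w$, the equation
\[
Y_t=x+w_t+\int_0^t b(h-s,Y_s,z)\,ds,\qquad t<h,
\]
has a positive solution which, with $Y_h:=z$, has law $P^h_{x,z}$. Here $Y_t$ is a Borel function of $(h,x,z)$ and $(w_s)_{s\le t}$. We call $Y$ the bridge \emph{driven by} $w$.
\end{itemize}

In view of (B3), equation \eqref{e:sde2} says that at time $s$ the process $X$ moves like a Bessel bridge aimed at the point $(V(s\wedge\tau),Z_{s\wedge\tau})$ of the graph of $\beta$. We now let this target move in jumps. For $n\ge1$ write $t_k:=k/n$ and
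\[
\alpha_n(s,x):=b\big(V(t_{k+1}\wedge\tau)-s,\,x,\,Z_{t_{k+1}\wedge\tau}\big)
\qquad\text{for } t_k\le s<t_{k+1}\wedge T .
\]

\begin{proposition}\label{p:resample}
For each $n$ there is a continuous process $X^n$ such that
\begin{itemize}
\item[a)] $(X^n,T)$ has the same law as $(\beta,T)$;
\item[b)] $dX^n_t=dB_t+\alpha_n(t,X^n_t)\,dt$ on $[0,T)$, and $X^n_t=B_t-B_T$ for $t\ge T$;
\item[c)] $X^n_t$ is $\cF^{B,Z}_{t+1/n}$-measurable for every $t$.
\end{itemize}
\end{proposition}

\begin{proof}
On an extension of the probability space, prolong each piece $(B_{t_k+u}-B_{t_k})_{u\le1/n}$ with fresh independent noise to a Brownian motion $B^k$ on $\bbR_+$. Then $\beta,B^0,B^1,\dots$ are independent. Put $c_k:=V(t_{k+1}\wedge\tau)=V(t_{k+1})\wedge T$. The sequence $(c_k)$ is nondecreasing, and $c_k\ge t_{k+1}\wedge T$.

Define paths $Y^0,Y^1,\dots$ on $[0,T]$ as follows. Start with $Y^0:=(\beta_t)_{t\le T}$. At step $k\geq0$, if $t_k<T$, erase $Y^k$ on $(t_k,c_k)$ and fill the gap with the bridge driven by $B^k$ that has the same endpoints. Call the result $Y^{k+1}$. If $t_k\ge T$, put $Y^{k+1}:=Y^k$. The sequence is eventually constant. Let $X^n$ be its final term on $[0,T]$, and put $X^n_t:=B_t-B_T$ for $t\ge T$.

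The steps before step $k$ do not alter the path on $[c_k,T]$. Hence the bridge inserted at step $k$ ends at $\beta_{c_k}=Z_{t_{k+1}\wedge\tau}$. The steps after step $k$ do not alter the path up to time $t_{k+1}$. Hence $X^n$ coincides with this bridge on $[t_k,t_{k+1}\wedge T]$, where the driving increments are those of $B$. This proves b). By (B3) and induction on $k$, it also shows that $X^n$ on $[0,t_{k+1}\wedge T]$ is a measurable function of $Z$ on $[0,t_{k+1}]$ and $B$ on $[0,t_{k+1}\wedge T]$. In particular, $X^n$ does not depend on the added noise. Since $V(t)\geq t$ makes $T$ a stopping time of $Z$, we obtain c).

For a), condition on $T$. The interval $(t_k,c_k)$ is then deterministic, and $B^k$ is a Brownian motion independent of $Y^k$. If $Y^k$ has law $P^T_{1,0}$, then by (B2) and (B3) the erased piece and the inserted piece have the same conditional law given the rest of the path. So $Y^{k+1}$ has law $P^T_{1,0}$ as well. Starting from (B1), we conclude that
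\begin{equation}\label{e:inv}
\text{given $T$, every $Y^k$ has the same law as }(\beta_t)_{t\le T}.
\end{equation}
Taking $k=\lceil nT\rceil$, we see that the same holds for $(X^n_t)_{t\le T}$. This path and $T$ are functions of $(Z,B_{\cdot\wedge T})$, while $B_{T+\cdot}-B_T$ is a Brownian motion independent of that pair. Now a) follows from the strong Markov property of $\beta$ at $T$.
\end{proof}

\begin{proposition}\label{p:cauchy}
As $n,m\to\infty$, $\sup_{t\ge0}|X^n_t-X^m_t|\to0$ in probability.
\end{proposition}

\begin{proof}
Fix $\delta,K>0$ and let $I:=[\delta,T-\delta]$, which may be empty. On $I$ the function $V(s\wedge\tau)-s$ is continuous and positive, and the arguments of $b$ in $\alpha_n$ converge uniformly to those in $\alpha$. The singular term $1/x$ cancels in $\alpha_n-\alpha$. So \eqref{e:reg} and uniform continuity on compact sets give
\begin{equation}\label{e:unif}
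e_n:=\sup\{|\alpha_n-\alpha|(s,x):s\in I,\ 0<x\le K\}\longrightarrow0\qquad\text{a.s.},
\end{equation}
where $\sup\emptyset:=0$. For a path $y$ put
\[
r_\delta(y):=\max_{t\le\delta}|y_t-1|+\max_{(T-\delta)^+\le t\le T}|y_t| .
\]
Outside the interior of $I$ we have $|X^n-X^m|\le r_\delta(X^n)+r_\delta(X^m)$, because the two processes agree after $T$. On $I$ they are positive by a), and Lemma \ref{l:mono} applies. Therefore, on the event $[\max_{[0,T]}X^m\le K]$,
\[
\sup_{t\ge0}|X^n_t-X^m_t|\le r_\delta(X^n)+r_\delta(X^m)+T(e_n+e_m).
\]
By a) and \eqref{e:unif}, for every $\eta>0$,
\[
\limsup_{n,m\to\infty}\bbP\Big[\sup_{t\ge0}|X^n_t-X^m_t|>3\eta\Big]
\le2\,\bbP[r_\delta(\beta)>\eta]+\bbP\Big[\max_{[0,T]}\beta>K\Big].
\]
Since $\beta$ is continuous, $\beta_0=1$ and $\beta_T=0$, the right side tends to $0$ as $\delta\to0$ and $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
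By Proposition \ref{p:cauchy}, a subsequence of $(X^n)$ converges a.s., uniformly on $\bbR_+$, to a continuous process $X$. By c) and right-continuity of the filtration, $X$ is adapted to $(\cF^{B,Z}_t)$. By a), the pair $(X,T)$ has the law of $(\beta,T)$. This gives i) and ii).

In particular, $X$ is positive on $[0,T)$. Together with \eqref{e:unif} and the continuity of $\alpha$ on $(0,T)\times(0,\infty)$, this shows that $\alpha_n(s,X^n_s)\to\alpha(s,X_s)$ along the subsequence, uniformly on compact subsets of $(0,T)$. Passing to the limit in b), we get $X_t=B_t-B_T$ for $t\ge T$, and
\begin{equation}\label{e:inner}
X_t-X_u=B_t-B_u+\int_u^t\alpha(s,X_s)\,ds,\qquad 0<u<t<T .
\end{equation}

It remains to include the endpoints $0$ and $T$. Since $b\ge-x/h$, the negative part of the drift satisfies
\[
\int_0^T\alpha(s,X_s)^-\,ds\le\int_0^\tau\frac{X_s}{V(s)-s}\,ds+\int_\tau^T\frac{X_s}{T-s}\,ds .
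\]
The first integral on the right is finite by Assumption \ref{a:sigma}.2. The second is finite because $X_T=0$ and $X$, being a Brownian motion, is locally H\"older continuous of order $1/3$. Now let $u\downarrow0$ and $t\uparrow T$ in \eqref{e:inner}. By monotone convergence the positive part of the drift is integrable too, and $X$ solves \eqref{e:sde2}. Uniqueness follows from Corollary \ref{c:unique}.
\end{proof}

\section{Conditional law of $Z$}\label{s:density}

In this section we assume only the first part of Assumption \ref{a:sigma}. This was enough to construct $X$ and to prove i), ii) and \eqref{e:inner}. The conditional density of the signal, on which the proof in \cite{ccd} rests, can now be read off from the construction.

\begin{proposition}\label{p:density}
For $t>0$ and bounded measurable $f$,
\[
\bbE\big[\chf_{[\tau>t]}f(Z_t)\,\big|\,\cF^X_t\big]=\chf_{[T>t]}\int_0^\infty f(z)\,q(V(t)-t,X_t,z)\,dz .
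\]
\end{proposition}

\begin{proof}
Take $k=\lfloor nt\rfloor$ in the proof of Proposition \ref{p:resample}. On $[\tau>t]=[T>V(t)]$, the path $Y^k$ agrees with $X^n$ on $[0,t_k]$ and with $\beta$ on $[V(t_k),T]$. In particular, $Y^k_{V(t)}=Z_t$. For bounded continuous $F$ on $C[0,t]$, \eqref{e:inv} therefore yields
\[
\bbE\big[F(X^n_{\cdot\wedge t_k})f(Z_t)\chf_{[\tau>t]}\big]
=\bbE\big[F(\beta_{\cdot\wedge t_k})f(\beta_{V(t)})\chf_{[T>V(t)]}\big].
\]
Let $n\to\infty$ along the subsequence. On the right, apply the Markov property of $\beta$ at time $t$, and then replace $(\beta,T)$ by $(X,T)$, which has the same law.
\end{proof}

\begin{corollary}\label{c:weak}
Theorem \ref{th:main} remains true when Assumption \ref{a:sigma}.2 is replaced by
\[
\int_0^\eps\frac{dt}{\sqrt{V(t)-t}}<\infty\qquad\text{for some }\eps>0 .
\]
In particular, it holds for every constant $\sigma>1$.
\end{corollary}

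\begin{proof}
Let $h=V(s)-s$ and let $\varphi_h$ be the centred Gaussian density of variance $h$. Since $q_x(h,x,z)=\varphi_h'(x-z)-\varphi_h'(x+z)$, Proposition \ref{p:density} gives
\[
\bbE\big[\chf_{[\tau>s]}|\alpha(s,X_s)|\big]
=\bbE\Big[\chf_{[T>s]}\int_0^\infty|q_x(h,X_s,z)|\,dz\Big]
\le\int_{\bbR}|\varphi_h'(y)|\,dy=\sqrt{\frac{2}{\pi h}} .
\]
Hence the drift is a.s.\ absolutely integrable on $(0,\tau\wedge\eps)$. This replaces the only use of Assumption \ref{a:sigma}.2 in Section \ref{s:proof}.
\end{proof}

\appendix
\section{Auxiliary results on Bessel bridges}

For completeness we derive (B1)--(B3) from the definition of the bridge; see \cite[Chap.~XI, \S3]{ry}, and \cite{fpy} for Markovian bridges in general. Put $g(h,x,z):=q(h,x,z)/(2z)$ for $z>0$, and let $g(h,x,0):=\ell(h,x)$, which is its limit as $z\downarrow0$. Then $b=g_x/g$. The $3$-dimensional Bessel process has transition density $q(t,x,y)\,y/x$. So $P^h_{x,z}$ is the law of the continuous process $Y$ with $Y_0=x$ and $Y_h=z$ whose values at times $0<s_1<\dots<s_m<h$ have the density
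\begin{equation}\label{e:fdd}
\frac{g(h-s_m,y_m,z)}{g(h,x,z)}\prod_{i=1}^m q(s_i-s_{i-1},y_{i-1},y_i)
\end{equation}
on $(0,\infty)^m$, where $s_0=0$ and $y_0=x$.

\begin{proof}[Proof of (B1)]
By the Markov property, the density of $(\beta_{s_1},\dots,\beta_{s_m},T)$ at $(y_1,\dots,y_m,h)$, for $h>s_m$, is $\ell(h-s_m,y_m)\prod_i q(s_i-s_{i-1},y_{i-1},y_i)$ with $y_0=1$. Dividing by the density $\ell(h,1)$ of $T$ gives \eqref{e:fdd} with $x=1$ and $z=0$.
\end{proof}

\begin{proof}[Proof of (B2)]
Choose the times so that $u,v\in\{s_0,\dots,s_m,h\}$. Consider the factors of \eqref{e:fdd} that involve a variable $y_i$ with $u<s_i<v$. Up to normalisation, their product is the density \eqref{e:fdd} for the bridge of length $v-u$ between the values at $u$ and $v$. A monotone class argument concludes.
\end{proof}

\begin{proof}[Proof of (B3)]
Let $Y$ have law $P^h_{x,z}$ and let $t<h$. By \eqref{e:fdd}, the law of $(Y_s)_{s\le t}$ has density
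\[
\chf_{[\min_{[0,t]}Y>0]}\,\frac{g(h-t,Y_t,z)}{g(h,x,z)}
\]
with respect to that of Brownian motion started at $x$. Hence $Y$ is positive on $[0,h)$, and by Girsanov's theorem $w_t:=Y_t-x-\int_0^tb(h-s,Y_s,z)\,ds$ is a Brownian motion on $[0,h)$.

The function $\phi=Y-w$ solves the ordinary differential equation $\phi'_s=b(h-s,\phi_s+w_s,z)$ with $\phi_0=x$. By \eqref{e:reg}, $b$ is locally Lipschitz on $\{h>0,\ x>0,\ z\geq0\}$. So for every continuous path $w$ starting at $0$, this equation has a unique maximal solution with $\phi+w>0$. Its value at time $t$, where defined, depends continuously on $(h,x,z)$ and $(w_s)_{s\le t}$. Thus $Y$ is a Borel, non-anticipating function of $(h,x,z,w)$. Applied to any other Brownian motion, the same function gives a positive solution with the same law.
\end{proof}

\end{document}
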